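\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\overline{\mathcal N}}
\newcommand{\Db}{\mathbf D^b}
\newcommand{\tA}{\widetilde A}
\newcommand{\tU}{\widetilde{\mathcal U}}
\newcommand{\hK}{\widehat{K_0}}
\newcommand{\hG}{\widehat{G_0}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\overline\varepsilon}
\newcommand{\ch}{{\rm ch}}
\newcommand{\Td}{{\rm Td}}
\newcommand{\Tor}{{\rm Tor}}
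\newcommand{\ddc}{{\rm dd}^c}
\newcommand{\lam}{\lambda_{-1}}

\begin{document}

\title{Concentration theorem and fixed point formula of Lefschetz type for arbitrary arithmetic schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} We prove the concentration theorem and the relative Lefschetz fixed point formula of Arakelov geometry for all separated schemes of finite type over an arithmetic ring with an action of $\mu_n$, or of $\mu_n\times\mathbb G_m^r$, and for all proper equivariant morphisms. The schemes may be singular, also in the generic fibre, and the morphisms need be neither flat nor generically smooth. For quasi-projective schemes the local terms are explicit, and the result is an arithmetic analog of the full theorem of Baum, Fulton and Quart. The $K_0$-theoretic formulae of K\"ohler--Roessler and of Tang are special cases.

\tableofcontents

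\section{Introduction}

Let $D$ be an arithmetic ring. To a regular projective $D$-scheme $X$ with an action of $\mu_n$, K.~K\"ohler and D.~Roessler attached in \cite{KR1} a ring $\hK(X,\mu_n)$, generated by equivariant hermitian vector bundles and by forms on the fixed locus. They proved a Lefschetz formula for the morphism $X\to{\rm Spec}(D)$, and in \cite{KR2} they conjectured a relative version. We first recall the theorem that S.~Tang obtained in \cite{T1}. For an equivariant morphism $f:X\to Y$, it asserts the commutativity of
\begin{equation}\label{old}
\vcenter{\xymatrix{
\hK(X,\mu_n)\ar[rr]^-{M(f)\cdot\tau}\ar[d]_{f_!}&&\hK(X_{\mu_n},\mu_n)_\rho\ar[d]^{f_{\mu_n!}}\\
\hK(Y,\mu_n)\ar[rr]^-{\tau}&&\hK(Y_{\mu_n},\mu_n)_\rho.}}
\end{equation}
Here $\tau$ is the restriction to the fixed point subscheme, $\rho$ is the prime of $\Z[T]/(1-T^n)$ generated by the $n$-th cyclotomic polynomial, the vertical maps are defined with equivariant analytic torsion forms, and $M(f)$ is an explicit class involving Bismut's genus $R_g$. There are three hypotheses:
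\begin{itemize}
\item[(a)] $X$ and $Y$ are regular and projective;
\item[(b)] $f$ is flat and $f^{-1}(Y_{\mu_n})$ is regular;
\item[(c)] $f$ is smooth over the complex numbers.
\end{itemize}
The conjecture of K\"ohler and Roessler, for which they also indicated a route of proof, does not ask $f^{-1}(Y_{\mu_n})$ to be regular. When the action on $Y$ is trivial, Tang went further in two directions: in \cite{T2} he allowed singularities in the finite fibres, and in \cite{T4} he treated higher arithmetic $K$-groups of regular schemes. All these results keep (c), the projectivity, and the smoothness of the generic fibres.

The algebraic formula needs none of these conditions. P.~Baum, W.~Fulton and G.~Quart proved it for singular varieties (\cite{BFQ}, see also \cite{FT}), and R.~W.~Thomason for arbitrary proper morphisms \cite{Th2}. Our purpose is to reach this generality in Arakelov geometry.

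Let $\mu=\mu_n\times\mathbb G_m^r$, and let $\cR$ be obtained from the representation ring of $\mu$ by inverting $1-[\gamma]$ for all non-trivial characters $\gamma$. For $\mu=\mu_n$ this is $\Z[\zeta_n,1/n]$. To every separated $D$-scheme $X$ of finite type with a $\mu$-action we attach a group $\hG(X,\mu)$, built from coherent sheaves on $X$ and currents on $X_\mu(\C)$. It is covariant for all proper equivariant morphisms. If $X$ is an \emph{arithmetic variety}, by which we mean that it is regular and equivariantly quasi-projective, then $\hG(X,\mu)$ contains $\hK(X,\mu)$. For morphisms of arithmetic varieties satisfying (c), the push-forward $f_*$ is the map $f_!$ above, up to a Bott--Chern class which compares the metric of $Tf$ with those of $TX$ and $TY$.

\begin{thm}\label{main}
Let $X$ and $Y$ be separated $D$-schemes of finite type with $\mu$-actions.

(i). The inclusion $i:X_\mu\to X$ induces an isomorphism $i_*:\hG(X_\mu,\mu)_\cR\to\hG(X,\mu)_\cR$. Write $L_X$ for its inverse.

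(ii). For every proper equivariant morphism $f:X\to Y$ the following diagram commutes:
\[
\xymatrix{
\hG(X,\mu)\ar[rr]^-{L_X}\ar[d]_{f_*}&&\hG(X_\mu,\mu)_\cR\ar[d]^{f_{\mu*}}\\
\hG(Y,\mu)\ar[rr]^-{L_Y}&&\hG(Y_\mu,\mu)_\cR.}
\]

(iii). If $X$ is an invariant closed subscheme of an arithmetic variety $P$, and $N_P$ is the normal bundle of $P_\mu$ in $P$, then
\[
L_X=\lam^{-1}(\ov N_P^\vee)\cdot\big(1-R_g(N_P)\big)\cdot\tau_P .
\]
Here $\tau_P$ sends a sheaf $F$ to $\sum(-1)^b\Tor_b^{\cO_P}(F,\cO_{P_\mu})$, with the hermitian structure of Definition~\ref{deftau}. For $X=P$ it is the restriction $\tau$.
\end{thm}

Part (iii) applies to every equivariantly quasi-projective scheme, whatever its singularities. For arithmetic varieties, (ii) becomes an identity in the original groups $\hK$ as soon as the map of \emph{fixed loci} $X_\mu(\C)\to Y_\mu(\C)$ is a submersion (Theorem~\ref{regular}). In particular \eqref{old} commutes without hypothesis (b), which contains the conjecture of K\"ohler and Roessler (Corollary~\ref{KRconj}). The ring $\cR$ in (i) is optimal (Remark~\ref{last}).

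As in \cite{Th2} and \cite{T1}, the fixed point formula is deduced from the concentration theorem. The work lies in constructing a functorial push-forward which agrees with the analytic one. For complex manifolds we prove a fixed point formula for hermitian structures themselves, before passing to Grothendieck groups. Its inputs are the immersion formula of J.-M.~Bismut and X.~Ma \cite{BM}, Tang's computation of the singular current of the fixed locus \cite{T1}, and the non-equivariant torsion classes of J.~I.~Burgos Gil, G.~Freixas i Montplet and R.~Li\c{t}canu \cite{BFL2}, with which these authors removed (c) from the arithmetic Riemann--Roch theorem \cite{BFL3}. This formula is precise enough to be glued. We view hermitian structures as a determinant functor in the sense of P.~Deligne \cite{De}, and descend them from resolutions to singular schemes by H.~Gillet's method of envelopes \cite{Gi}.

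Sections 2 and 3 introduce additive torsors and hermitian structures, and Section 4 states the analytic results that we use. Section 5 treats morphisms of manifolds and Section 6 singular complex schemes. The concentration theorem is proved in Section 7 and the fixed point formula in Section 8.

\section{Algebraic concentration theorem and additive torsors}

Fix a finitely generated subgroup $\Gamma$ of the unit circle and put $\mu={\rm Spec}(\Z[\Gamma])$. The inclusion $\Gamma\subset\C^*$ is a point $g\in\mu(\C)$, whose powers are dense in the maximal compact subgroup. For $\Gamma=\langle\zeta_n\rangle$ we get $\mu_n$ with a chosen primitive root of unity. Let $R(\mu)=\Z[\Gamma]$, and let $\cR$ be its localization at the elements $1-[\gamma]$, $\gamma\ne1$. A subscript $\cR$ means $\otimes_{R(\mu)}\cR$. Every complex vector space is an $\cR$-module through $[\gamma]\mapsto\gamma$.

An \emph{equivariant scheme}, over $\C$ or over an arithmetic ring, is a separated scheme of finite type with a $\mu$-action. All morphisms and sheaves are equivariant. We write $\Db(X)$ for the bounded derived category of coherent sheaves, $G_m(X,\mu)$ for their $K$-groups, and $i_X:X_\mu\to X$ for the fixed point subscheme. Over $\C$ we also write $X_g$ for $X_\mu$. \emph{Quasi-projective} means that there is an equivariant immersion into the projective space of a representation.

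\begin{thm}[Thomason]\label{thomason}
The maps $i_{X*}:G_m(X_\mu,\mu)_\cR\to G_m(X,\mu)_\cR$ are bijective. If $X$ is regular and quasi-projective, then $X_\mu$ is regular, its normal bundle $N_X$ has no invariant part, $\lam(N_X^\vee)$ is a unit of $K_0(X_\mu,\mu)_\cR$, and the inverse of $i_{X*}$ is $\lam^{-1}(N_X^\vee)\,i_X^*$.
\end{thm}
\begin{proof}
This is \cite{Th2}, Th\'eor\`eme 2.1 and Section 3, applied at each prime of $\cR$.
\end{proof}

\begin{defn}
Let $\cE$ be an essentially small exact category and $V$ an abelian group. An \emph{additive $V$-torsor} $\cP$ on $\cE$ is a determinant functor with values in $V$-torsors. Thus it consists of $V$-torsors $\cP(F)$, functorial for isomorphisms, and of a sum $\cP(F')\times\cP(F'')\to\cP(F)$ for each exact sequence $0\to F'\to F\to F''\to0$. The sum is $V$-equivariant in each variable, natural, associative for two-step filtrations and commutative for direct sums. On a triangulated category one uses triangles and octahedra instead.

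Let $\ell:V\to V'$ be a homomorphism. An \emph{additive map over $\ell$} is a natural family of $\ell$-equivariant maps $\cP(F)\to\cP'(F)$ which respects the sums. Equivalently, it is an isomorphism from the push-out $\ell_*\cP$ to $\cP'$.
\end{defn}

Two additive maps over the same $\ell$ differ by a homomorphism $K_0(\cE)\to V'$.

\begin{thm}\label{det}
(i). The groupoid of additive $V$-torsors on $\cE$ is naturally equivalent to the space of maps from the connective spectrum $K(\cE)$ to the Eilenberg--MacLane spectrum $\Sigma HV$. The same holds for Waldhausen categories of complexes.

(ii). Additive torsors on a triangulated category with a non-degenerate bounded $t$-structure are equivalent, by restriction, to those on the heart.
\end{thm}
\begin{proof}
The target of the universal determinant functor is the Picard groupoid which models the $1$-type of $K(\cE)$ (\cite{De}, Section 4, and \cite{MTW}). This gives (i). Part (ii) is \cite{Br}, Theorem 5.2.
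\end{proof}

By (i), additive torsors and maps extend uniquely from any subcategory to which the resolution theorem applies. In (ii), the truncations of a complex $C$ give an identification
\begin{equation}\label{homology}
\cP(C)=\textstyle\sum_b(-1)^b\,\cP(H_bC),
\end{equation}
and the sum attached to a triangle is the one given by its long exact homology sequence. Additive maps respect \eqref{homology}, and we use it without further notation.

Let $\widehat K(\cE,\cP)$ be the abelian group generated by symbols $[F,x]$, $x\in\cP(F)$, with the relations $[F',x']+[F'',x'']=[F,x'+x'']$. Since $\cP(0)=V$ canonically, there is a homomorphism $a:V\to\widehat K(\cE,\cP)$.

\begin{lem}\label{exact}
There is an exact sequence
\[
K_1(\cE)\longrightarrow V\stackrel{a}{\longrightarrow}\widehat K(\cE,\cP)\longrightarrow K_0(\cE)\longrightarrow0,
\]
natural for exact functors and additive maps.
\end{lem}
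\begin{proof}
The first arrow is $\pi_1$ of the map $K(\cE)\to\Sigma HV$ classifying $\cP$. Exactness at the last two terms is read off the presentations. Let $\Phi$ be the fibre of the classifying map. A pair $(F,x)$ defines a point of $\Phi$, and we get a homomorphism $\widehat K(\cE,\cP)\to\pi_0\Phi$ compatible with the maps from $V$. Hence $\ker a$ lies in the image of $K_1(\cE)$. Conversely $x\mapsto[F,x]$ trivializes $a_*\cP$, so $a$ kills this image.
\end{proof}

\section{Equivariant hermitian structures}

A \emph{manifold} is a smooth quasi-projective equivariant scheme $M$ over $\C$ with a K\"ahler metric. It need not be compact or equidimensional, and morphisms need not respect the metrics. All metrics are $g$-invariant. The orthogonal decomposition $TM|_{M_g}=TM_g\oplus N_M$ gives metrics on $M_g$ and $N_M$. Our normalizations are those of \cite{T1}; in particular $\ddc=\ov\partial\partial/2\pi i$.

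Let $\tA(M_g)$, resp. $\tU(M_g)$, be the space of sums of complex $(p,p)$-forms, resp. $(p,p)$-currents, modulo ${\rm Im}\,\partial+{\rm Im}\,\ov\partial$. The first injects into the second, and its image consists of the classes $\alpha$ with $\ddc\alpha$ smooth (\cite{GS1}, Theorem 1.2.2). A hermitian bundle $\ov E$ splits on $M_g$ into eigenbundles $\ov E_\gamma$, and one sets
\[
\ch_g(\ov E)=\sum_\gamma\gamma\,\ch(\ov E_\gamma),\qquad
\Td_g(\ov E)=\Td(\ov E_1)\prod_{\gamma\ne1}\ch_g(\lam\ov E_\gamma^\vee)^{-1}.
\]
For $\varphi=\ch_g$ or $\Td_g$ and an exact sequence $\eps:0\to\ov E'\to\ov E\to\ov E''\to0$, the Bott--Chern class $\widetilde\varphi(\eps)\in\tA(M_g)$ satisfies $\ddc\widetilde\varphi(\eps)=\varphi(\ov E'\oplus\ov E'')-\varphi(\ov E)$. It commutes with pull-back and vanishes for orthogonally split sequences. These three properties characterize such classes (\cite{BGS1}; \cite{KR1}, Theorem 3.4).

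\begin{defn}
A \emph{hermitian structure} on a vector bundle $E$ is an expression $\ov E+\alpha$, where $\ov E$ is $E$ with a metric and $\alpha\in\tU(M_g)$. We impose the rule
\[
\ov E'+\ov E''=\ov E+\widetilde\ch_g(\eps).
\]
For $E''=0$ it identifies expressions with different metrics, and we denote the resulting $\tU(M_g)$-torsor by $\cH_M(E)$. In general it defines the sum.
\end{defn}

Associativity is the double complex formula for Bott--Chern classes (\cite{GS2}, Section 1.3). So $\cH_M$ is an additive torsor, and it extends to $\Db(M)$ by Theorem~\ref{det}. This is an equivariant variant of the hermitian structures of \cite{BFL1}. The \emph{curvature} is the closed current $\omega(\ov E+\alpha)=\ch_g(\ov E)+\ddc\alpha$, extended additively. We call $x$ \emph{smooth} if $\omega(x)$ is smooth, that is, if $x$ is given by a complex of hermitian bundles and a smooth form.

Smooth structures pull back along every morphism $k$. If $k_g$ is an isomorphism, all structures pull back, and $k^*$ is bijective on each torsor. In particular
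\begin{equation}\label{bij}
i_M^*:\cH_M(F)\longrightarrow\cH_{M_g}(Li_M^*F)\quad\text{is a bijection.}
\end{equation}
A smooth structure $z$ on $C$ and a structure $x$ on $F$ have a product $zx$ on $C\otimes^LF$. It is additive in each variable and is determined by
\[
(\ov E+\beta)(\ov F+\alpha)=\ov E\otimes\ov F+\ch_g(\ov E)\,\alpha+\beta\,\omega(\ov F+\alpha).
\]
Write $1$ for the trivial hermitian line bundle. The structures $1+\beta$, with $\beta\in\tA(M_g)$, form a group, the inverse of $1+\beta$ being $1-\beta(1+\ddc\beta)^{-1}$. We put
\[
u(\eps)=1+\widetilde\Td_g(\eps)\,\Td_g^{-1}(\ov E),\qquad\text{so that}\qquad
\omega(u(\eps))=\frac{\Td_g(\ov E')\Td_g(\ov E'')}{\Td_g(\ov E)}.
\]
The characterization of Bott--Chern classes gives $u(\eps_1\oplus\eps_2)=u(\eps_1)u(\eps_2)$. Finally, $\lam(\ov N^\vee)$ denotes the evident structure on $\wedge^\bullet N^\vee=\bigoplus_b\wedge^bN^\vee[b]$.

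\begin{lem}\label{koszul}
Let $\cN:0\to\ov N'\to\ov N\to\ov E\to0$ be an exact sequence of hermitian bundles on $M_g$ without invariant part. Filter $\wedge^\bullet N^\vee$ by the powers of the ideal generated by $E^\vee$, so that the graded object is $\wedge^\bullet N'^\vee\otimes\wedge^\bullet E^\vee$. Under the resulting identification of torsors,
\[
\lam(\ov N^\vee)=u(\cN)\,\lam(\ov N'^\vee)\,\lam(\ov E^\vee).
\]
\end{lem}
\begin{proof}
Both sides have curvature $\Td_g^{-1}(\ov N)$. Their difference is therefore a $\ddc$-closed class. It commutes with pull-back and vanishes when $\cN$ is orthogonally split, so it is zero.
\end{proof}

\begin{defn}
Let $f:M\to M'$ be proper and let $\theta$ be a closed sum of smooth $(p,p)$-forms on $M_g$. A \emph{direct image of weight $\theta$} along $f$ is an additive map $\phi:\cH_M(F)\to\cH_{M'}(Rf_*F)$ over $\alpha\mapsto f_{g*}(\theta\alpha)$ such that
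\[
\omega(\phi x)=f_{g*}(\theta\,\omega(x)),\qquad \phi(f^*z\cdot x)=z\cdot\phi(x)\quad\text{for all smooth }z.
\]
\end{defn}

It suffices to check the second condition, the projection formula, when $z$ is a hermitian bundle. Direct images compose, and their weights multiply.

\begin{lem}\label{rigid}
Two direct images $\phi,\phi'$ along $f$ of the same weight are equal if they agree on the objects $i_{M*}F$, $F\in\Db(M_g)$.
\end{lem}
\begin{proof}
Their difference is a homomorphism $K_0(M,\mu)\to\tU(M'_g)$. It is $R(\mu)$-linear by the projection formula, so it factors through $K_0(M,\mu)_\cR$. It kills the image of $i_{M*}$, hence it is zero by Theorem~\ref{thomason}.
\end{proof}

\section{Analytical preliminaries}

The results of this section are known. We state them in terms of direct images.

\subsection{Equivariant analytic torsion forms}

Let $p:M\to B$ be a proper submersion of manifolds, with the induced metric on $Tp$. For a $p$-acyclic hermitian bundle $\ov F$, let $\ov{p_*F}$ be $p_*F$ with the $L^2$-metric, and let $T_g(p,\ov F)$ be Ma's torsion form on $B_g$.

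\begin{thm}\label{Ma}
(i). The rule $p_!\ov F=\ov{p_*F}-T_g(p,\ov F)$ defines a direct image of weight $\Td_g(\ov{Tp})$.

(ii). Let $Z=p^{-1}(B_g)$ with the induced metric, and let $k:Z\to M$, $q:Z\to B_g$ be the natural maps. Then $i_B^*p_!=q_!k^*$.
\end{thm}
\begin{proof}
The curvature and anomaly formulae are \cite{Ma}, Theorems 2.12 and 2.13. For additivity and the projection formula, as identities in $\tA(B_g)$, see the proofs of \cite{T1}, Theorem 6.2 and Lemma 6.3. The resolution theorem applies to acyclic bundles, so $p_!$ extends to $\Db(M)$. Part (ii) holds because $T_g(p,\ov F)$ is constructed from the family over $B_g$.
\end{proof}

\subsection{Equivariant Bott--Chern singular currents}

Let $j:M\to M'$ be a closed immersion of manifolds, with any metric on its normal bundle $N$. For a hermitian bundle $\ov F$ on $M$, choose a resolution $\ov\xi_\bullet$ of $j_*F$ whose metrics satisfy Bismut's assumption (A). Bismut's current $T_g(\ov\xi_\bullet)$ lives on $M'_g$, and its wave front set lies in the conormal bundle of $M_g$. Currents with this wave front condition, modulo $\partial$ and $\ov\partial$ of such currents, inject into $\tU(M'_g)$ (\cite{BL}, Section 4). Their classes can therefore be restricted to submanifolds transversal to $M_g$.

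\begin{thm}\label{Bismut}
(i). The rule $j_!\ov F=\sum(-1)^b\ov\xi_b+T_g(\ov\xi_\bullet)$ defines a direct image of weight $\Td_g^{-1}(\ov N)$.

(ii). On smooth structures, $j_!$ commutes with restriction to any invariant locally closed submanifold of $M'$ transversal to $M$.

(iii). Let $F$ be a vector bundle on $M_g$, so that $H_b(Li_M^*i_{M*}F)=\wedge^bN_M^\vee\otimes F$. Then
\[
i_M^*\,i_{M!}\,y=\lam(\ov N_M^\vee)\,y\qquad\text{for }y\in\cH_{M_g}(F).
\]
In particular $i_{M!}$ preserves smoothness.
\end{thm}
\begin{proof}
The curvature formula is \cite{Bi}, Theorem 6.7. Additivity and independence of the resolution follow from \cite{KR1}, Theorem 3.14, and the projection formula is immediate from the definition of $T_g$. For (ii) see \cite{KR1}, Section 3, and \cite{T3}. Part (iii) is the identity in $\tA(M_g)$ established in the proof of \cite{T1}, Lemma 5.13 (cf. Remarks 5.10 and 5.14 there). The currents are defined locally and these identities are proved by transgression over $\PP^1$, so compactness plays no role.
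\end{proof}

\subsection{Bismut--Ma's immersion formula}

Let $L(\gamma,s)=\sum_{k\ge1}\gamma^kk^{-s}$, continued meromorphically, and put
\[
\widetilde R(\gamma,x)=\sum_{m\ge0}\Big(\frac{\partial L}{\partial s}(\gamma,-m)+L(\gamma,-m)\sum_{k=1}^m\frac1{2k}\Big)\frac{x^m}{m!}.
\]
The class $R_g$ is the additive characteristic class equal to $\widetilde R(\gamma,x)-\widetilde R(\gamma^{-1},-x)$ on a line bundle of weight $\gamma$ and first Chern class $x$. It is closed, so $(1+R_g(E))(1+R_g(E'))=1+R_g(E\oplus E')$, and the inverse of $1+R_g(E)$ is $1-R_g(E)$.

\begin{thm}\label{BM}
Let $j:Y\to Z$ be a closed immersion of manifolds, where $Y$ has the induced metric. Let $q:Z\to S$ be such that $q$ and $qj$ are proper submersions and the action on $S$ is trivial. Let $\eps$ be the sequence $0\to\ov{T(qj)}\to\ov{Tq}|_Y\to\ov N\to0$, with the quotient metric on $N$. Then
\[
(qj)_!\,x=q_!\,j_!\big(u(\eps)(1+R_g(N))\,x\big).
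\]
\end{thm}
\begin{proof}
Both sides are direct images of the same weight, so they differ by a homomorphism on $K_0(Y,\mu)$. The main theorems of \cite{BM}, in the form of \cite{T1}, Theorem 4.17, say that it vanishes on a $qj$-acyclic bundle $F$ if $j_*F$ has a finite resolution by $q$-acyclic bundles. Every sufficiently high twist of a given bundle by $\cO(1)$ has these properties. Such bundles generate $K_0(Y,\mu)$, by the Koszul complex of the ambient projective space.
\end{proof}

\subsection{Generalized analytic torsion}

For a proper morphism $f:M\to M'$ put $\theta_f=\Td_g(\ov{TM})\,f_g^*\Td_g^{-1}(\ov{TM'})$. A submersion $p$ and a closed immersion $j$ give exact sequences
\[
\eps_p:0\to\ov{Tp}\to\ov{TM}\to p^*\ov{TB}\to0,\qquad
\eps_j:0\to\ov{TM}\to j^*\ov{TM'}\to\ov N\to0,
\]
where $N$ now has the quotient metric. We define
\begin{equation}\label{star}
p_*x=p_!\big(u(\eps_p)^{-1}x\big),\qquad j_*x=j_!\big(u(\eps_j)(1+R_g(N))\,x\big).
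\end{equation}
These are direct images of weights $\theta_p$ and $\theta_j$. The sequence $\eps_{i_M}$ is orthogonally split, so $i_{M*}y=i_{M!}((1+R_g(N_M))y)$.

\begin{thm}[Burgos Gil, Freixas i Montplet, Li\c{t}canu]\label{BFL}
For proper morphisms $f$ between manifolds with trivial action there are direct images $f_*$ of weight $\theta_f$ which satisfy $(f'f)_*=f'_*f_*$ and are given by \eqref{star} for submersions and closed immersions.
\end{thm}
\begin{proof}
Sheaves split according to their weights, and all our classes are the sums $\sum_\gamma\gamma\cdot(\ )$ of the non-equivariant ones. So we may forget the group. Take the theory of generalized analytic torsion classes attached to the genus $-R/2$ in the normalization of \cite{BFL2}, and give the tangent complex $[TM\to f^*TM']$ the hermitian structure defined by the two metrics. Such a theory is additive and transitive, and it satisfies the differential equation and the projection formula (\cite{BFL2}, Section 7). For immersions it is the current of \cite{BGS2} corrected by the $R$-genus. For K\"ahler fibrations it is the Bismut--K\"ohler form (\cite{BFL2}, Section 8). The factors $u(\eps)$ in \eqref{star} express the anomaly formula for a change of hermitian structure on the tangent complex.
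\end{proof}

\section{Push-forward morphisms for manifolds}

We show that both direct images \eqref{star} are compatible with the inclusion of the fixed locus. By Lemma~\ref{rigid}, functoriality will then follow from Theorem~\ref{BFL}.

\subsection{Submersions}

We begin with an excess formula.

\begin{lem}\label{excess}
Let $k:Z\to M$ be a closed immersion of manifolds. Consider the sequence $\cN:0\to\ov N_Z\to k_g^*\ov N_M\to\ov E\to0$ on $Z_g$, with any metric on $E$. Let $y$ be a smooth structure on a vector bundle $F$ on $M_g$, and put $C=Lk^*i_{M*}F$. Then $H_bC=i_{Z*}(\wedge^bE^\vee\otimes k_g^*F)$, and
\[
k^*i_{M!}\,y=i_{Z!}\big(u(\cN)\,\lam(\ov E^\vee)\,k_g^*y\big).
\]
\end{lem}
\begin{proof}
Near a point of $Z_g$, the submanifold $M_g$ is cut out by a regular sequence $(v,w)$, where $v$ vanishes on $Z$ and $w|_Z$ is a regular sequence cutting out $Z_g$. Trivialize $F$ there. Then $C$ is the tensor product of $F$, of the exterior algebra on $v$ with zero differential, and of the Koszul complex of $w|_Z$. This gives the homology of $C$. It also shows that the filtration of $Li_Z^*C$ induced by the truncations of $C$ is injective on homology, and that it induces on $k_g^*(\wedge^\bullet N_M^\vee\otimes F)$ the filtration of Lemma~\ref{koszul}.

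By \eqref{bij} we may compare the two sides after applying $i_Z^*$. By Theorem~\ref{Bismut} (iii) they become
\[
\lam(k_g^*\ov N_M^\vee)\,k_g^*y\qquad\text{and}\qquad u(\cN)\,\lam(\ov N_Z^\vee)\,\lam(\ov E^\vee)\,k_g^*y.
\]
We have just seen that the two torsors are identified as in Lemma~\ref{koszul}, so these elements are equal.
\end{proof}

\begin{prop}\label{sub}
For a proper submersion $p:M\to B$ we have $p_*i_{M*}=i_{B*}p_{g*}$.
\end{prop}
\begin{proof}
Use $Z$, $k$, $q$ from Theorem~\ref{Ma} (ii). Then $Z_g=M_g$, and $p_g=q\,i_Z$ is a submersion. On $M_g$ the sequence $\eps_p$ is the orthogonal sum of $\eps_{p_g}$ and
\begin{equation}\label{normal}
\cN:\quad0\to\ov N_Z\to\ov N_M\to p_g^*\ov N_B\to0.
\end{equation}
Let $y$ be a smooth structure on a $p_g$-acyclic bundle $F$, and put $y'=u(\cN)(1-R_g(N_Z))y$. Then
\begin{align*}
i_B^*\,p_!\,i_{M!}\,y&=q_!\,k^*i_{M!}\,y&&\text{by Theorem \ref{Ma} (ii)}\\
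&=q_!\,i_{Z!}\big(u(\cN)\,\lam(p_g^*\ov N_B^\vee)\,y\big)&&\text{by Lemma \ref{excess}}\\
&=p_{g!}\big(\lam(p_g^*\ov N_B^\vee)\,y'\big)&&\text{by Theorem \ref{BM}}\\
&=\lam(\ov N_B^\vee)\,p_{g!}\,y'=i_B^*\,i_{B!}\,p_{g!}\,y'&&\text{by Theorem \ref{Bismut} (iii).}
\end{align*}
In the third line we used that $Tq|_{M_g}=Tp_g\oplus N_Z$ orthogonally.

We must check that the identifications \eqref{homology} made in the second and in the last line agree. Let $C=Lk^*i_{M*}F$, so that $Rq_*C=Li_B^*i_{B*}p_{g*}F$. By acyclicity each $Rq_*H_bC=\wedge^bN_B^\vee\otimes p_{g*}F$ is a sheaf. Hence $Rq_*$ carries the truncations of $C$ to those of $Rq_*C$. The two descriptions of $H_b(Rq_*C)$ coincide, because locally on $B$ both come from the Koszul complex of equations of $B_g$.

By \eqref{bij} we obtain $p_!i_{M!}y=i_{B!}p_{g!}y'$. Acyclic bundles generate $K_0(M_g,\mu)$, so this holds for all $y$. Finally \eqref{star} and \eqref{normal} give
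\begin{align*}
p_*i_{M*}y&=p_!\,i_{M!}\big(u(\eps_{p_g})^{-1}u(\cN)^{-1}(1+R_g(N_M))\,y\big)\\
&=i_{B!}\,p_{g!}\big(u(\eps_{p_g})^{-1}(1+R_g(p_g^*N_B))\,y\big)=i_{B*}p_{g*}y.\qedhere
\end{align*}
\end{proof}

\subsection{Closed immersions}

Here we use the deformation to the normal cone, as is done for singular currents in \cite{KR1}, \cite{BL} and \cite{T3}. It reduces us to a zero section, where Proposition~\ref{sub} replaces any explicit computation.

\begin{prop}\label{imm}
For a closed immersion $j:M\to M'$ we have $j_*i_{M*}=i_{M'*}j_{g*}$.
\end{prop}
\begin{proof}
Write $N|_{M_g}=N_1\oplus E$, where the invariant part $N_1$ is the normal bundle of $j_g$. Choose arbitrary metrics on $N$, $N_M$ and $N_{M'}$, and let $\cN$ be the sequence $0\to\ov N_M\to j_g^*\ov N_{M'}\to\ov E\to0$. For a smooth structure $y$ on a vector bundle $F$ on $M_g$ put
\begin{equation}\label{delta}
\delta(j,F)=j_!\,i_{M!}\big(u(\cN)y\big)-i_{M'!}\,j_{g!}\,y\ \in\tU(M'_g).
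\end{equation}
Both terms are direct images of weight $\Td^{-1}(\ov N_1)\Td_g^{-1}(\ov N_{M'})$. So $\delta(j,F)$ is independent of $y$ and is $\ddc$-closed. In particular it lies in $\tA(M'_g)$.

Suppose that the metrics come from the K\"ahler metrics. On $M_g$ we have $\eps_j=\eps_{j_g}\oplus\cN$ and $R_g(N)+R_g(N_M)=R_g(N_{M'})+R_g(N_1)$. Replacing $y$ by $u(\eps_{j_g})(1+R_g(N)+R_g(N_M))y$ in \eqref{delta}, we find
\begin{equation}\label{delta2}
\delta(j,F)=j_*i_{M*}y-i_{M'*}j_{g*}y.
\end{equation}
It therefore suffices to prove that $\delta(j,F)=0$.

\emph{Step 1: restriction.} The class $\delta(j,F)$ commutes with restriction to invariant open subsets of $M'$. It also commutes with restriction to an invariant smooth divisor $Q\subset M'$ which is transversal to $M$ and contains no component of $M'_g$. Indeed, the canonical section of $\cO(Q)$ is invariant and is not identically zero on any component of $M'_g$. So $g$ acts trivially on the normal bundle of $Q$ along $Q_g$. Taking invariants in tangent spaces, we see that $Q$ is transversal to $M'_g$ and to $M_g$. Thus Theorem~\ref{Bismut} (ii) applies to the four immersions in \eqref{delta}, and $\cN$ restricts to the corresponding sequence for $M\cap Q\to Q$. The structure $j_{g!}y$ need not be smooth, but $i_{M'!}$ acts on its singular current by multiplication by a smooth form, and this also commutes with restriction.

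\emph{Step 2: independence of the metrics.} Let $\sigma$ be a $\ddc$-closed smooth form on a smooth variety, and let $t$ be a rational function which is non-zero on every component. The Poincar\'e--Lelong formula gives
\begin{equation}\label{PL}
\sigma\wedge\delta_{{\rm div}(t)}=\sigma\wedge\ddc\log|t|^2=\log|t|^2\,\ddc\sigma=0\quad\text{in }\tU.
\end{equation}
Apply this to the class \eqref{delta} of $M\times\PP^1\to M'\times\PP^1$, formed with metrics which interpolate between two given choices over $0$ and $\infty$, and push forward to $M'_g$. By Step 1, the two choices give the same $\delta(j,F)$.

\emph{Step 3: the zero section.} Let $\pi:P_N=\PP(N\oplus1)\to M$ be the projective completion of $N$, with zero section $s$. Its fixed locus is the disjoint union of $P^0=\PP(N_1\oplus1)$ and of the $\PP(E_\gamma)$, $\gamma\ne1$. We claim that
\begin{equation}\label{zero}
(\pi|_{P^0})_*\big(\delta(s,F)|_{P^0}\big)=0\quad\text{in }\tA(M_g).
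\end{equation}
By Step 2 we may give $P_N$ a K\"ahler metric which is also invariant under the rotations of the fibres, and give $M$ the induced metric. Then $\eps_s$ and $s^*\eps_\pi$ are orthogonally split, so $\pi_*s_*x=\pi_!s_!((1+R_g(N))x)$. Let $\pi'$ and $s'$ be the restrictions of $\pi$ and $s$ over $M_g$. For smooth $x$, Theorems \ref{Ma} (ii), \ref{Bismut} (ii) and \ref{BM} give
\[
i_M^*\pi_*s_*x=\pi'_!s'_!\big((1+R_g(N))\,i_M^*x\big)={\rm id}_!\,i_M^*x=i_M^*x.
\]
Hence $\pi_*s_*$ is the identity. The same holds for $\pi_{g*}s_{g*}$. By Proposition~\ref{sub}, $\pi_*$ now sends both $s_*i_{M*}y$ and $i_{P_N*}s_{g*}y$ to $i_{M*}y$. By \eqref{delta2} this means that $\pi_{g*}(\theta_\pi\,\delta(s,F))=0$.

For a hermitian bundle $\ov A$ on $P_N$, the projection formula gives $\delta(s,F\otimes A|_{M_g})=\ch_g(\ov A)\delta(s,F)$. Therefore
\[
\pi_{g*}\big(\theta_\pi\,\ch_g(\ov A)\,\delta(s,F)\big)=0\quad\text{for all }\ov A.
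\]
Since $\delta(s,F)$ is $\ddc$-closed, only the class of $\ch_g(\ov A)$ modulo ${\rm Im}\,\ddc$ matters here. By Theorem~\ref{thomason}, restriction to the fixed locus is surjective on $K_0(\cdot,\mu)_\cR$. So the complex span of these classes is the span of the Chern characters of all bundles on $(P_N)_g$. This span is a ring, it is graded by the Adams operations, and it contains all Chern classes and the characteristic function $1_{P^0}$. In particular it contains $1_{P^0}\theta_\pi^{-1}$, which proves \eqref{zero}.

\emph{Step 4: deformation.} Blow up $M\times\{\infty\}$ in $M'\times\PP^1$. The fibre over $0$ is $M'$, and the fibre over $\infty$ is the sum of the smooth divisors $P_N$ and $\widetilde M'={\rm Bl}_MM'$. The fixed locus is the disjoint union of the $\PP(E_\gamma)$ and of the blow-up of $M_g\times\{\infty\}$ in $M'_g\times\PP^1$. Remove the $\PP(E_\gamma)$ and call the remaining manifold $W$. Then $W_g$ is the latter blow-up, it meets $P_N$ in $P^0$, and the projection $r:W_g\to M'_g$ is proper.

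The closed immersion $J:M\times\PP^1\to W$ is transversal to the three divisors, and none of them contains a component of $W_g$. It restricts to $j$ on $M'$, to $s$ on $P_N\cap W$, and to the empty immersion on $\widetilde M'\cap W$. Apply \eqref{PL} on $W_g$ to $\sigma=\delta(J,F\boxtimes\cO_{\PP^1})$ and the coordinate $t$ of $\PP^1$, and push forward by $r$. By Steps 1 and 2,
\[
\delta(j,F)=j_{g*}(\pi|_{P^0})_*\big(\delta(s,F)|_{P^0}\big),
\]
and this is zero by \eqref{zero}.
\end{proof}

\subsection{Arbitrary proper morphisms}

\begin{thm}\label{functor}
There is a unique family of direct images $f_*$ of weight $\theta_f$, for all proper morphisms $f$ of manifolds, which satisfies $(f'f)_*=f'_*f_*$ and is given by \eqref{star} for submersions and closed immersions. If $f_g$ is a submersion, then $f_*$ preserves smoothness.
\end{thm}
\begin{proof}
An immersion $M\to\PP^m$ factors $f:M\to M'$ as a closed immersion $j:M\to\PP^m\times M'$ followed by the projection $p$. We are forced to put $f_*=p_*j_*$. Propositions \ref{sub} and \ref{imm} and Theorem~\ref{BFL} give
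\[
f_*\,i_{M*}=i_{M'*}\,p_{g*}\,j_{g*}=i_{M'*}\,f_{g*},
\]
where $f_{g*}$ is the direct image of Theorem~\ref{BFL}. By Lemma~\ref{rigid}, this identity characterizes $f_*$ among the direct images of weight $\theta_f$. So $f_*$ is independent of the factorization, and it agrees with \eqref{star}. The identity is stable under composition by Theorem~\ref{BFL}, whence $(f'f)_*=f'_*f_*$. The last assertion follows from $\omega(f_*x)=f_{g*}(\theta_f\omega(x))$.
\end{proof}

\section{Hermitian structures on singular schemes}

In this section $X$ is any equivariant scheme over $\C$. A proper morphism $X'\to X$ is an \emph{envelope} if there is a chain of invariant closed subsets $\emptyset=X_0\subset\dots\subset X_m=X$ such that $X'\to X$ has an equivariant section over each reduced stratum $X_k\setminus X_{k-1}$. Envelopes are stable under base change.

\begin{lem}\label{cover}
There is an envelope $M\to X$ in which $M$ is a manifold.
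\end{lem}
\begin{proof}
By induction on $\dim X$, taking disjoint unions, it suffices to find a proper birational morphism from a manifold to $X_{\rm red}$. We may assume $X$ normal. Write $\mu=\mu_n\times T$ with $T$ a torus. Sumihiro's Chow lemma \cite{Su} gives a $T$-equivariant projective birational morphism $X'\to X$ such that $X'$ has an ample line bundle. Form the fibre product over $X$ of its translates under $\mu_n$, and take the closure of the part over a dense open set where all of them are isomorphisms. This is a $\mu$-equivariant modification of $X$ with an ample line bundle. Let $M$ be its functorial resolution \cite{Kol}. A power of an ample bundle on $M$ is $T$-linearizable \cite{Su}, and the tensor product of its translates under $\mu_n$ is $\mu$-linearized. So $M$ is a manifold.
\end{proof}

Consider the proper morphisms $v:M\to X$ from manifolds. A \emph{compatible system} of additive $V$-torsors over $X$ consists of an additive torsor $\cP_v$ on $\Db(M)$ for each $v$, and of transitive isomorphisms $\cP_{vw}\cong\cP_v\circ Rw_*$ for the morphisms $w$ between manifolds over $X$.

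\begin{prop}\label{descent}
The functor $\cP\mapsto(\cP\circ Rv_*)_v$ is an equivalence from additive $V$-torsors on $\Db(X)$ to compatible systems over $X$.
\end{prop}
\begin{proof}
We first prove descent along an envelope $X'\to X$, following \cite{Gi}. Let $\mathbf G(X)$ be the $K$-theory spectrum of equivariant coherent sheaves, a covariant functor for proper maps. Let $X'_\bullet$ be the \v Cech nerve. We claim that
\[
{\rm hocolim}\ \mathbf G(X'_\bullet)\longrightarrow\mathbf G(X)
\]
is an equivalence. An invariant closed subscheme of $X$ and its complement give localization cofibre sequences on both sides \cite{Th1}. So we may replace $X$ by a reduced stratum. Then $X'\to X$ has a section, which is a closed immersion, and the augmented simplicial object is split. This proves the claim. Mapping into $\Sigma HV$ and using Theorem~\ref{det}, we see that additive torsors and their isomorphisms satisfy descent along envelopes.

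Now fix an envelope $v:M\to X$ as in Lemma~\ref{cover}. Our functor is faithful, because pull-back to $M$ is. Suppose that we are given an isomorphism between the systems defined by $\cP$ and $\cP'$. Its component on $M$ has two pull-backs to $M\times_XM$. They agree on every manifold over $M\times_XM$, so they are equal, and the component descends to $X$. The result induces the given component on any $M'\to X$, because this can be tested on the envelope $M'\times_XM\to M'$, hence on manifolds which map to $M$. So the functor is fully faithful, for every $X$.

Finally let a compatible system be given. Both pull-backs of $\cP_v$ to $M\times_XM$ induce the restriction of this system. By full faithfulness they are canonically isomorphic, and the cocycle condition holds on the triple product. So $\cP_v$ descends to a torsor $\cP$ on $\Db(X)$. For $v':M'\to X$, the same argument gives a canonical isomorphism between the pull-backs of $\cP\circ Rv'_*$ and $\cP_{v'}$ to $M'\times_XM$. By construction it respects the descent data, so it descends to $M'$. These isomorphisms are compatible as $v'$ varies, again by faithfulness.
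\end{proof}

Let $\tU(X_g)$ be the space of sums of currents of bidimension $(p,p)$ on the reduced analytic space of $X_g$, in the sense of Bloom and Herrera \cite{BH}, modulo ${\rm Im}\,\partial+{\rm Im}\,\ov\partial$. It is covariant for proper maps. A singular space has no Todd form, so we change our normalization: \emph{from now on a current $\alpha$ acts on $\cH_M(F)$ by adding $\Td_g^{-1}(\ov{TM})\alpha$.} With this action, the map $f_*$ of Theorem~\ref{functor} lies over the ordinary push-forward $f_{g*}$. Products and the notation $1+\beta$ keep their meaning.

\begin{thm}\label{singular}
There are additive $\tU(X_g)$-torsors $\cH_X$ on $\Db(X)$ for all $X$, and additive maps $f_*:\cH_X(F)\to\cH_Y(Rf_*F)$ over $f_{g*}$ for all proper $f:X\to Y$, which satisfy $(f'f)_*=f'_*f_*$ and extend those of Theorem~\ref{functor}. This extension is unique up to a unique isomorphism.

If $h:X\to P$ is any morphism to a manifold, a smooth structure $z\in\cH_P(C)$ defines a product $\cH_X(F)\to\cH_X(Lh^*C\otimes^LF)$. It extends the product of Section 3, is additive in both variables and associative, and commutes with proper push-forward over $P$.
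\end{thm}
\begin{proof}
For $v:M\to X$, push $\cH_M$ out along $v_{g*}:\tU(M_g)\to\tU(X_g)$. By Theorem~\ref{functor} these torsors form a compatible system. Let $\cH_X$ be the torsor given by Proposition~\ref{descent}. It comes with additive maps $v_*:\cH_M(F)\to\cH_X(Rv_*F)$. If $X$ is a manifold, the case $v={\rm id}$ identifies it with the torsor of Section 3.

By full faithfulness, an additive map $\phi$ from $\cH_X$ to another additive torsor, over a given homomorphism, is the same as a compatible family of additive maps $\phi\circ v_*$. This proves uniqueness, and it allows us to define
\[
f_*(v_*x)=(fv)_*x,\qquad z\cdot v_*x=v_*\big((hv)^*z\cdot x\big).
\]
The second family lies over multiplication by $h_g^*\omega(z)$, and it is compatible by the projection formula on manifolds. Each remaining assertion is an equality of two additive maps out of $\cH_X$. It can be checked after composition with all $v_*$, where it reduces to the same assertion for manifolds.
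\end{proof}

For instance, a hermitian bundle on a resolution of $X$ defines a hermitian structure on its derived direct image. If $X$ is proper, the push-forward of this structure to a point is given by the $L^2$-metric and the equivariant analytic torsion of the resolution.

The map $i_{X*}$ lies over the identity of $\tU(X_g)$. Hence
\begin{equation}\label{bij2}
i_{X*}:\cH_{X_g}(F)\longrightarrow\cH_X(i_{X*}F)\quad\text{is a bijection.}
\end{equation}

\section{Arithmetic concentration theorem}

Let $D$ be an arithmetic ring in the sense of \cite{GS1}: a regular excellent Noetherian domain with a finite set of complex embeddings and a conjugation $F_\infty$. For an equivariant scheme $X$ over $D$, let $X_\C$ be the disjoint union of its complex fibres. The operator $(-1)^pF_{\infty*}$ on currents of bidimension $(p,p)$ is a $\C$-linear involution of $\tU((X_\C)_g)$. Let $\tU(X_\mu)$ be its space of invariants, and let $e$ be the averaging projector onto it. For a coherent sheaf $F$ on $X$ put $\cH_X(F)=e_*\cH_{X_\C}(F_\C)$.

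\begin{defn}
The \emph{equivariant arithmetic $G_0$-group} of $X$ is
\[
\hG(X,\mu)=\widehat K\big({\rm Coh}(X,\mu),\cH_X\big).
\]
For a proper morphism $f$ we set $f_*[F,x]=[Rf_*F,f_*x]$, the class of a complex being defined through \eqref{homology}.
\end{defn}

The projector $e$ commutes with push-forward of currents. So by Theorem~\ref{singular}, $\hG$ is a covariant functor for proper morphisms.

Let $P$ be an arithmetic variety. We fix a K\"ahler metric on $P(\C)$, and from now on all metrics are also $F_\infty$-invariant. The ring $\hK(P,\mu)$ of \cite{KR1} is generated by hermitian bundles and by the invariant part $\tA(P_\mu)$ of $\tA(P(\C)_g)$, with the relations $\ov E'-\ov E+\ov E''=\widetilde\ch_g(\eps)$. In other words, it is the group $\widehat K$ of the torsor of invariant smooth structures on vector bundles. Compare the two sequences of Lemma~\ref{exact}. Since $K_m(P,\mu)=G_m(P,\mu)$ and $\tA\to\tU$ is injective, we get
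\begin{equation}\label{inj}
\hK(P,\mu)\subset\hG(P,\mu).
\end{equation}
In the same way, if $X$ is quasi-projective with smooth generic fibre, then $\hG(X,\mu)$ is the group generated by currents and by hermitian coherent sheaves which are locally free over $\C$, with the Bott--Chern relations. It is thus the group used in \cite{T2}, with no condition on wave front sets.

By Theorem~\ref{singular}, a morphism $X\to P$ makes $\hG(X,\mu)$ a module over $\hK(P,\mu)$, and push-forward over $P$ is linear. Taking $P={\rm Spec}(D)$, we see that all the groups are $R(\mu)$-modules and all $f_*$ are $R(\mu)$-linear.

\begin{thm}\label{conc}
For every equivariant scheme $X$ over $D$, the map $i_{X*}:\hG(X_\mu,\mu)_\cR\to\hG(X,\mu)_\cR$ is an isomorphism.
\end{thm}
\begin{proof}
Lemma~\ref{exact} gives a commutative diagram with exact rows
\[
\xymatrix@C=1.6em{
G_1(X_\mu,\mu)\ar[r]\ar[d]&\tU(X_\mu)\ar[r]\ar@{=}[d]&\hG(X_\mu,\mu)\ar[r]\ar[d]^{i_{X*}}&G_0(X_\mu,\mu)\ar[r]\ar[d]&0\\
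G_1(X,\mu)\ar[r]&\tU(X_\mu)\ar[r]&\hG(X,\mu)\ar[r]&G_0(X,\mu)\ar[r]&0.}
\]
Twisting by a character $\gamma$ is an exact functor, and it is covered by an additive map over multiplication by $\gamma$. By the naturality in Lemma~\ref{exact}, all arrows are therefore $R(\mu)$-linear. Now localize, and apply Theorem~\ref{thomason} in degrees $0$ and $1$ together with the five lemma.
\end{proof}

We write $L_X$ for the inverse of $i_{X*}$. To compute it, suppose that $X$ is closed in an arithmetic variety $P$. If $X$ is quasi-projective, one can take for $P$ an invariant open subset of a projective space. Put
\[
\Lambda_P=\lam(\ov N_P^\vee)\,(1+R_g(N_P))\in\hK(P_\mu,\mu).
\]
It becomes a unit over $\cR$. Indeed, by Theorem~\ref{thomason} and Lemma~\ref{exact}, some multiple of it in $\hK(P_\mu,\mu)_\cR$ has the form $1+\beta$, and this is a unit.

The structure sheaf of $P(\C)_g$, viewed on $P(\C)$, carries the smooth structure
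\[
\kappa=i_{P*}(1)=\sum_b(-1)^b\ov\xi_b+T_g(\ov\xi_\bullet)+R_g(N_P)\Td_g^{-1}(\ov N_P).
\]
Here $\ov\xi_\bullet$ is a resolution satisfying assumption (A), and forms are added as in Section 3. By Theorem~\ref{Bismut} (iii), $i_P^*\kappa=\Lambda_P$.

For a coherent sheaf $F$ on $X$, the sheaves $\Tor_b(F)=\Tor_b^{\cO_P}(F,\cO_{P_\mu})$ are killed by the ideals of $X$ and of $P_\mu$. So they are sheaves on $X\cap P_\mu=X_\mu$. Viewed on $X$, they are the homology sheaves of $\xi_\bullet|_X\otimes F$.

\begin{defn}\label{deftau}
For $x\in\cH_X(F)$, choose $y_b\in\cH_{X_\mu}(\Tor_b(F))$ such that $\sum(-1)^bi_{X*}y_b=\kappa\cdot x$. Put
\[
\tau_P[F,x]=\sum_b(-1)^b\,[\Tor_b(F),y_b]\in\hG(X_\mu,\mu).
\]
\end{defn}

By \eqref{bij2} such $y_b$ exist and their alternating sum is unique. The long exact sequence of $\Tor$ and the additivity of $x\mapsto\kappa x$ show that $\tau_P$ is a homomorphism on $\hG(X,\mu)$, and it is clearly $R(\mu)$-linear.

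Suppose that $X=P$. For a hermitian bundle $\ov F$ the projection formula gives $\kappa\ov F=i_{P*}i_P^*\ov F$. On currents, both $\kappa$ and $i_{P*}i_P^*$ act as multiplication by $\Td_g^{-1}(\ov N_P)$. So in this case $\tau_P$ is the ordinary restriction $\tau$.

\begin{thm}\label{inverse}
We have $L_X=\Lambda_P^{-1}\cdot\tau_P$. In particular the right-hand side depends neither on $P$ nor on its metric.
\end{thm}
\begin{proof}
Let $F$ be a coherent sheaf on $X_\mu$ and let $y\in\cH_{X_\mu}(F)$. The homology sheaves $\wedge^bN_P^\vee$ of $\xi_\bullet|_{P_\mu}$ are locally free. Hence tensoring this complex with $F$ commutes with truncation, and $\Tor_b(i_{X*}F)=\wedge^bN_P^\vee\otimes F$. Under these identifications, Theorem~\ref{singular} gives
\[
\kappa\cdot i_{X*}y=i_{X*}(i_P^*\kappa\cdot y)=i_{X*}(\Lambda_P\cdot y).
\]
So $\tau_P\,i_{X*}$ is multiplication by $\Lambda_P$, and we conclude by Theorem~\ref{conc}.
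\end{proof}

When the generic fibre is smooth, the formula can be written with ordinary metrics.

\begin{cor}\label{gensmooth}
Suppose that $X_\C$ is smooth, with any K\"ahler metric. Let $\cN:0\to\ov N_X\to\ov N_P\to\ov E\to0$ be the sequence of normal bundles on $X(\C)_g$, with the quotient metric on $E$. Let $\ov F$ be a coherent sheaf on $X$ such that $F_\C$ is a hermitian vector bundle. Give $\Tor_b(F)_\C=\wedge^bE^\vee\otimes F_\C$ the induced metric. Then
\[
L_X(\ov F)=\lam^{-1}(\ov N_P^\vee)\,u(\cN)\,(1-R_g(N_X))\sum_b(-1)^b\,\ov{\Tor_b(F)}.
\]
\end{cor}
\begin{proof}
By Lemma~\ref{excess}, the restriction of $\kappa$ to $X(\C)$ is
\[
i_{X!}\big(u(\cN)\lam(\ov E^\vee)(1+R_g(N_P))\big)=i_{X*}\big(u(\cN)\lam(\ov E^\vee)(1+R_g(E))\big).
\]
The projection formula then gives $\tau_P\ov F=u(\cN)(1+R_g(E))\sum(-1)^b\ov{\Tor_b(F)}$. Now apply Theorem~\ref{inverse}.
\end{proof}

\section{Relative fixed point formula of Lefschetz type}

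\begin{thm}[Relative fixed point formula]\label{fpf}
Let $f:X\to Y$ be a proper morphism of equivariant schemes over $D$. Then $L_Y\circ f_*=f_{\mu*}\circ L_X$. If $X$ and $Y$ are closed in arithmetic varieties $P$ and $Q$, then for all $x\in\hG(X,\mu)$ the equality
\[
\lam^{-1}(\ov N_Q^\vee)(1-R_g(N_Q))\,\tau_Q(f_*x)=f_{\mu*}\Big(\lam^{-1}(\ov N_P^\vee)(1-R_g(N_P))\,\tau_P(x)\Big)
\]
holds in $\hG(Y_\mu,\mu)_\cR$. The morphism $f$ need not extend to $P$.
\end{thm}
\begin{proof}
By functoriality $f_*i_{X*}=i_{Y*}f_{\mu*}$. Invert $i_{X*}$ and $i_{Y*}$ by Theorem~\ref{conc}, and insert Theorem~\ref{inverse}.
\end{proof}

This completes the proof of Theorem~\ref{main}. We now return to the groups of K\"ohler and Roessler.

\begin{thm}\label{regular}
Let $f:X\to Y$ be any proper morphism of arithmetic varieties. Then
\[
\tau(f_*x)=f_{\mu*}\Big(\frac{\lam(f_\mu^*\ov N_Y^\vee)}{\lam(\ov N_X^\vee)}\,\big(1-R_g(N_X)+R_g(f_\mu^*N_Y)\big)\,\tau(x)\Big).
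\]
If $X(\C)_g\to Y(\C)_g$ is a submersion, then $f_*$ and $f_{\mu*}$ preserve the subgroups $\hK$, and for $x\in\hK(X,\mu)$ the equality holds in $\hK(Y_\mu,\mu)_\cR$.
\end{thm}
\begin{proof}
Take $P=X$ and $Q=Y$ in Theorem~\ref{fpf}, multiply by $\Lambda_Y$ and use the projection formula. The second assertion follows from the last part of Theorem~\ref{functor} and from the inclusion \eqref{inj}, which survives localization.
\end{proof}

The condition on the fixed loci is automatic when $Y(\C)_g$ is finite. It also holds when $f$ is smooth over the complex numbers. In the latter case, by \eqref{star}, the push-forward defined by analytic torsion forms in \cite{T1}, Definition 6.1, is $f_!x=f_*(u(\eps_f)x)$. Let $\cN$ be the sequence \eqref{normal} for $f_\C$, which involves only the complex fibres, and put
\begin{multline*}
M(f)=\Big(\lam^{-1}(\ov N_X^\vee)\lam(f_\mu^*\ov N_Y^\vee)+\widetilde\Td_g(\cN)\Td_g^{-1}(f_\mu^*\ov N_Y)\Big)\\
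\cdot\big(1-R_g(N_X)+R_g(f_\mu^*N_Y)\big).
\end{multline*}
This is the class which appears in \eqref{old}.

\begin{cor}\label{KRconj}
Let $f:X\to Y$ be a proper morphism of arithmetic varieties which is smooth over the complex numbers. Then $\tau(f_!x)=f_{\mu!}(M(f)\,\tau(x))$ in $\hK(Y_\mu,\mu)_\cR$ for all $x\in\hK(X,\mu)$. Neither the flatness of $f$ nor the regularity of $f^{-1}(Y_\mu)$ is needed.
\end{cor}
\begin{proof}
Apply Theorem~\ref{regular} to $u(\eps_f)x$. Since $\tau(u(\eps_f))=u(\eps_{f_g})u(\cN)$, we get
\[
\tau(f_!x)=f_{\mu!}\big(u(\cN)\,f_\mu^*\Lambda_Y\cdot\Lambda_X^{-1}\,\tau(x)\big).
\]
The curvature of $\lam^{-1}(\ov N_X^\vee)\lam(f_\mu^*\ov N_Y^\vee)$ is $\Td_g(\ov N_X)\Td_g^{-1}(f_\mu^*\ov N_Y)$. As $u(\cN)=1+\widetilde\Td_g(\cN)\Td_g^{-1}(\ov N_X)$, it follows that $u(\cN)f_\mu^*\Lambda_Y\cdot\Lambda_X^{-1}=M(f)$.
\end{proof}

\begin{rem}\label{last}
(i). For $\mu=\mu_n$ the ring $R(\mu_n)_\rho$ is a localization of $\cR$. So Corollary~\ref{KRconj} contains the fixed point formulae of \cite{KR1} and \cite{T1}. Theorem~\ref{fpf} and Corollary~\ref{gensmooth}, for a generically smooth $f$ and a trivial action on $Y$, give the formula of \cite{T2}. The further Todd secondary class which appears there accounts for using the ambient metric on the fixed locus.

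(ii). The coefficients in Theorem~\ref{conc} cannot be improved. Let $\mu$ act on $X=\mathbb G_m$ through a character $\gamma\ne1$. Then $X_\mu$ is empty, and $\hG(X,\mu)=G_0(X,\mu)$ surjects onto $R(\mu)/(1-[\gamma])$ by taking ranks. So if the concentration theorem holds for all $X$ after tensoring with an $R(\mu)$-algebra, that algebra is an $\cR$-algebra.

(iii). Our results concern the groups in degree zero; we make no claim about the higher arithmetic $K$-groups of \cite{T4}. For schemes which are not quasi-projective, $L_X$ is defined and commutes with all proper push-forwards, but we give no closed formula for it.
\end{rem}

\end{document}
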